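\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\scE}{\mathcal{E}}
\newcommand{\scF}{\mathcal{F}}
\newcommand{\scK}{\mathcal{K}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\scS}{\mathcal{S}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\Res}{Res}

\title{Stokes Matrices for Quantum Cohomology:\\
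Congruences and Submatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which integer matrices are Stokes matrices for quantum cohomology.
For a variety whose $K$-group is spanned by line bundles and which satisfies a form of Gamma conjecture I, we prove that an integral Stokes matrix splits modulo every prime into indecomposable blocks of equal size.
We then give a Fano fivefold with two full exceptional collections such that Dubrovin's formula for the Stokes matrix holds for the first and fails, even after mutations, for the second.
No such restriction applies to small submatrices: every unitriangular integer matrix of a given size occurs inside the Stokes matrices of one fixed power of a cubic surface.
\end{abstract}

\section{Introduction}

Let $Y$ be a smooth complex projective variety.
Where the generating function of its genus-zero Gromov-Witten invariants converges, it makes $H^*(Y;\bC)$ a Frobenius manifold.
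If this manifold is semisimple, the associated differential equation has a Stokes matrix, which is unitriangular, i.e., upper triangular with $1$ on the diagonal.
Analytic continuation changes this matrix by mutations, and we call every matrix in the resulting class \emph{a Stokes matrix of $Y$}.

The following conjecture goes back to Kontsevich, Zaslow and Dubrovin \cite{Du98}.
We state it in the generality of \cite{Ue}.

\begin{conjecture}\label{conj}
The quantum cohomology of $Y$ is semisimple exactly when $D^b\coh Y$ has a full exceptional collection $(\scE_i)_{i=1}^N$.
The Euler matrix
$$
\chi(\scE_i,\scE_j)=\sum_k(-1)^k\dim\Ext^k(\scE_i,\scE_j)
$$
is then a Stokes matrix of $Y$.
\end{conjecture}

The second assertion can be read for every full exceptional collection or for a suitable one.
Gamma conjecture II \cite{GGI} refines the latter reading; see also \cite{CDG}.
A suitable collection is known for projective spaces and Grassmannians \cite{Gu,GGI,CDG}, toric Fano manifolds \cite{FZ}, quadrics \cite{HK}, cubic surfaces \cite{Ue}, and all del Pezzo surfaces \cite{HKLS}.
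On a del Pezzo surface the two readings agree, because mutations and shifts act transitively on full exceptional collections \cite{KO}.
In general they do not act transitively \cite{CHS,No}, but inequivalent collections may still have equivalent Euler matrices.

We ask what distinguishes Stokes matrices from other unitriangular integer matrices.
Our invariant is the following.

\begin{definition}
Let $S$ be a unitriangular integer matrix of size $N$ and $p$ a prime.
Join two indices $i<j$ by an edge if $p\nmid S_{ij}$.
The connected components of this graph are the \emph{$p$-blocks} of $S$.
\end{definition}

Write $K(Y)$ for the topological $K$-group modulo torsion, and $\fs(V)$ for the solution attached to $V\in K(Y)$ by Iritani's $\widehat\Gamma$-integral structure.
This map and the notion of a Stokes basis are recalled in Section \ref{sc:frob}.
We prove three theorems.

\begin{theorem}\label{th:blocks}
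Assume that the quantum cohomology of $Y$ is convergent and semisimple, that $K(Y)$ is spanned by line bundles, and that $\fs(\scO_Y)$ is a member of some Stokes basis.
If a Stokes matrix of $Y$ has integer entries, then the following hold.
\begin{enumerate}
\item Every Stokes basis is the image under $\fs$ of a $\bZ$-basis of $K(Y)$.
\item For each prime $p$ there is a subgroup $\Pi\subset\Pic Y$ of $p$-power index whose cosets are in bijection with the $p$-blocks.
The basis vectors in a block and the line bundles in its coset span the same subspace of $K(Y)/p$.
Every line bundle $L$ with $p\nmid\chi(L)$ lies in $\Pi$.
\item All $p$-blocks have the same size.
\end{enumerate}
\end{theorem}

The assumption on $\fs(\scO_Y)$ follows from Gamma conjecture I \cite{GGI,HKLS} at any one point where the canonical coordinates are distinct.

\begin{theorem}\label{th:five}
Let $Y\subset\bP^2\times\bP^2\times\bP^3$ be a general intersection of divisors of degrees $(1,1,0)$ and $(1,1,1)$.
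Then $Y$ is a Fano fivefold whose quantum cohomology is convergent and semisimple.
\begin{enumerate}
\item The image under $\fs$ of some full exceptional collection of line bundles on $Y$ is a Stokes basis.
\item There is a full strong exceptional collection of coherent sheaves on $Y$ whose Euler matrix has two $3$-blocks, of sizes $6$ and $12$.
This matrix is not a Stokes matrix of $Y$.
\end{enumerate}
\end{theorem}

Thus Conjecture \ref{conj}, read for every collection, is false even for strong collections on Fano manifolds.
The obstruction involves the whole matrix.
For submatrices of bounded size there is none:

\begin{theorem}\label{th:sub}
Let $\Sigma$ be a smooth cubic surface.
For every $n$ there is a $k$ such that every unitriangular integer matrix of size $n$ is a principal submatrix of a Stokes matrix of $\Sigma^k$.
\end{theorem}

These results fall short of deciding Dubrovin's conjecture in its usual present form.
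We neither prove nor disprove the first assertion of Conjecture \ref{conj}, or the existence of a suitable collection in general.

Theorem \ref{th:blocks} comes from Iritani's action of line bundles on solutions.
Combining this action with Gamma conjecture I is an idea of \cite{GGI,HKLS}.
For Theorem \ref{th:five} (1) we estimate a Mellin-Barnes integral, much as in the Laplace transform method of \cite{GI}.
For Theorem \ref{th:five} (2) we write $Y$ as the blow-up of $\bP^2\times\bP^3$ along a small resolution of a determinantal cubic threefold.
On that threefold we apply the spherical twist in one of its six exceptional curves.
Spherical twists were used to separate orbits of collections of objects in \cite{No,OY}.
Congruences for exceptional bases of $K(\bP^n)$ were studied in \cite{Po}, and used in \cite{El} to separate orbits of such bases.
Theorem \ref{th:sub} is deduced from the Stokes matrix found in \cite{Ue}, by means of M\"obius functions of posets.

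\section{Frobenius manifold and Stokes matrix}\label{sc:frob}

We collect standard facts from \cite{Du99}, \cite[Sections 2 and 4]{GGI} and \cite{Ir09}.
Convergence means convergence on a connected neighborhood $B\subset H^*(Y;\bC)$ of the large radius limit, invariant under translation by $2\pi\ii H^2(Y;\bZ)$.
It holds if $Y$ is Fano and $H^*(Y;\bC)$ is generated by $H^2$ \cite[Corollary 5.9]{Ir07}.

Let $\circ$ be the quantum product at $\tau=\sum t_aT_a$.
Let $U$ be multiplication by the Euler vector field, and put $\mu=(\deg-\dim Y)/2$.
Denote by $\scS$ the space of solutions of
\begin{equation}\label{eq:qde}
z\frac{\partial y}{\partial t_a}+T_a\circ y=0,\qquad
z\frac{\partial y}{\partial z}-\frac1zUy+\mu y=0
\end{equation}
on the product of $B$ and the universal cover of $\bC^\times$.
Our $z$ is $-\hbar$ in \cite{Ue}.
The Poincar\'e pairing gives a bilinear form $[y,y')=(y(e^{-\pi\ii}z),y'(z))$ on $\scS$.

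Suppose that $U$ has distinct eigenvalues $u_1,\ldots,u_N$ at $\tau$, and that $\phi\in\bR$ satisfies $\Im(e^{-\ii\phi}u_1)>\cdots>\Im(e^{-\ii\phi}u_N)$.
Choose eigenvectors $f_i$ with $(f_i,f_i)=1$.
There is a unique basis $(y_i)$ of $\scS$ such that $e^{u_i/z}y_i(\tau,z)\to f_i$ as $z\to0$ in a sector $|\arg z-\phi|<\pi/2+\epsilon$.
We call it the \emph{asymptotic basis}.
The Stokes matrix is $S_{ij}=[y_i,y_j)$.

By a \emph{mutation} we mean a change of sign of one vector, the operation
\begin{equation}\label{eq:mut}
(y_i,y_{i+1})\longmapsto(y_{i+1},\,y_i-S_{i,i+1}y_{i+1}),
\end{equation}
or its inverse.
When $(\tau,\phi)$ moves and the eigenvalues stay distinct, the asymptotic basis changes by mutations.
The solution attached to $u_i$ does not change as long as the half-line $u_i+\bR_{>0}e^{\ii\phi}$ contains no eigenvalue.
The locus of distinct eigenvalues is connected, so all asymptotic bases lie in one mutation class.
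A \emph{Stokes basis} is any member of this class, and a \emph{Stokes matrix} is its Gram matrix.

Let $\mathcal L(\tau,z)$ be the fundamental solution defined by descendant invariants, and $J=\mathcal L^{-1}1$ the $J$-function.
They satisfy $(1,\mathcal L(\tau,z)\alpha)=(J(\tau,-z),\alpha)$.
Put $\widehat\Gamma_Y=\prod\Gamma(1+\delta)$, where $\delta$ runs over the Chern roots of $TY$, and
$$
\fs(V)=(2\pi)^{-\dim Y/2}\,\mathcal L(\tau,z)\,z^{-\mu}z^{c_1(Y)}
\Bigl(\widehat\Gamma_Y\sum_k(2\pi\ii)^k\mathrm{ch}_k(V)\Bigr).
$$
Then $\fs:K(Y)\otimes\bC\to\scS$ is an isomorphism, and
\begin{align}
[\fs(V),\fs(V'))&=\chi(V,V'),\label{eq:pair}\\
\fs(V\otimes L)(\tau,z)&=\fs(V)(\tau-2\pi\ii c_1(L),z)\label{eq:galois}
\end{align}
for every line bundle $L$.
The form $\chi$ on $K(Y)$ is unimodular, by Poincar\'e duality in $K$-theory.

We let $\Pic Y$ act on $\scS$ through $\fs$.
The equations (\ref{eq:qde}) are invariant under the translation in (\ref{eq:galois}).
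So $L$ takes an asymptotic basis at $\tau$ to one at $\tau+2\pi\ii c_1(L)$.
Hence \emph{line bundles take Stokes bases to Stokes bases}.

\section{Reduction modulo a prime}\label{sc:blocks}

Let $\Lambda$ be a lattice with an integral bilinear form, and let $(y_i)$ be a basis whose Gram matrix $S$ is unitriangular.
The spans of the $p$-blocks give a decomposition
\begin{equation}\label{eq:dec}
\Lambda/p\Lambda=\bigoplus_\beta\Lambda_\beta
\end{equation}
whose summands are orthogonal in both directions.

\begin{lemma}\label{lm:inv}
The set of subspaces $\{\Lambda_\beta\}$ is unchanged by mutations.
\end{lemma}

\begin{proof}
Changes of sign have no effect, so consider (\ref{eq:mut}) or its inverse.
If $y_i$ and $y_{i+1}$ belong to one block $\beta$, both new vectors reduce into $\Lambda_\beta$.
Otherwise $p$ divides $S_{i,i+1}$, and modulo $p$ the two vectors are only interchanged.
In both cases every vector of the new basis lies in a summand of (\ref{eq:dec}).
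Vectors in different summands are not joined, so the new decomposition refines the old one.
Applying this to the inverse mutation gives equality.
\end{proof}

The matrices $S^{-1}$ and $S^t$ define the same partition as $S$.
So the sizes of the blocks do not depend on the convention for Stokes matrices.

\begin{proof}[Proof of Theorem \ref{th:blocks}]
Identify $K(Y)$ with its image in $\scS$.
Since one Stokes matrix is integral, all Stokes bases span the same lattice $\Lambda$, and the form is integral on it.
The lattice $\Lambda$ is preserved by $\Pic Y$ and contains $\scO_Y$.
Therefore it contains $K(Y)$.
Every element of $\Lambda$ pairs integrally with the unimodular lattice $K(Y)$, so $\Lambda=K(Y)$.
This proves (1).

By Lemma \ref{lm:inv}, all Stokes bases define the same decomposition (\ref{eq:dec}).
Hence $\Pic Y$ permutes its summands.
Since $\scO_Y$ belongs to a Stokes basis, it lies in one summand $\Lambda_0$.
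Let $\Pi$ be the stabilizer of $\Lambda_0$.
A line bundle $L$ lies in the summand $L\otimes\Lambda_0$.
Line bundles span $\Lambda/p\Lambda$, so every summand has this form and is spanned by the line bundles in the corresponding coset of $\Pi$.
In particular, all summands have the same dimension.

If $L\notin\Pi$, then $L$ and $\scO_Y$ lie in different summands, and $p$ divides $\chi(\scO_Y,L)$.
Finally, every line bundle acts unipotently on $K(Y)/p$.
So the image of $\Pic Y$ in the automorphism group of $K(Y)/p$ is a $p$-group, and the index of $\Pi$ is a power of $p$.
\end{proof}

\section{Stationary-phase integral and Stokes basis}\label{sc:int}

Let $W=\bC^3$, and let $R\subset\End W$ be a general subspace of dimension four.
Projective spaces parametrize lines.
The variety in Theorem \ref{th:five} is
$$
Y=\{(w,\ell,m)\in\bP(W)\times\bP(W^\vee)\times\bP(R)\mid\ell(w)=\ell(mw)=0\}.
$$
Let $h_1,h_2,h_3$ be the hyperplane classes, and let $F=\{\ell(w)=0\}$ be the flag threefold.
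Four general sections of $\scO_F(h_1+h_2)$ have no common zero.
Hence in
\begin{equation}\label{eq:tower}
Y\longrightarrow F\longrightarrow\bP(W)
\end{equation}
the first map is a $\bP^2$-bundle and the second is a $\bP^1$-bundle, with relative hyperplane classes $h_3$ and $h_2$.
It follows that $K(Y)$ has rank $18$ and is spanned by line bundles, and that the $h_i$ generate $H^*(Y;\bC)$.
Since $c_1(Y)=h_1+h_2+3h_3$, the variety is Fano, and its quantum cohomology converges.

Put $(n_1,n_2,n_3)=(3,3,4)$.
For a triple $a=(a_1,a_2,a_3)$, write
$$
D_1(a)=a_1+a_2,\qquad D_2(a)=a_1+a_2+a_3,\qquad u(a)=a_1+a_2+3a_3.
$$
By Givental's mirror theorem \cite{Gi}, the $J$-function at
$$
\tau=(q_1+q_2)1+\sum_ih_i\log q_i
$$
is
\begin{equation}\label{eq:I}
J=q^{h/z}\sum_{d\in\bZ_{\ge0}^3}q^d\,
\frac{\prod_{j=1}^2\prod_{k=1}^{D_j(d)}(D_j(h)+kz)}
{\prod_{i=1}^3\prod_{k=1}^{d_i}(h_i+kz)^{n_i}}.
\end{equation}
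We work on this locus, with $q$ small whenever $\tau$ is required to lie in $B$.

Let $A_i$ be quantum multiplication by $q_i\,\partial\tau/\partial q_i$.
These operators are polynomial in $q$, and $U=u(A)$.
With $\theta_i=zq_i\,\partial/\partial q_i$, the series (\ref{eq:I}) satisfies
$$
\theta_i^3J=q_i(D_1(\theta)+z)(D_2(\theta)+z)J\quad(i=1,2),\qquad
\theta_3^4J=q_3(D_2(\theta)+z)J.
$$
Setting $z=0$ in these operators gives relations in quantum cohomology.
So every joint eigenvalue $a$ of $(A_1,A_2,A_3)$ satisfies
\begin{equation}\label{eq:crit}
a_1^3=q_1D_1(a)D_2(a),\qquad a_2^3=q_2D_1(a)D_2(a),\qquad a_3^4=q_3D_2(a).
\end{equation}
If all $a_i$ and $D_j(a)$ are non-zero, these equations determine $q$, and we write $q=q(a)$.
Logarithmic differentiation gives
\begin{equation}\label{eq:du}
du(a)=\sum_ia_i\,d\log q_i(a).
\end{equation}

\begin{lemma}\label{lm:decay}
Let $c\in\bR_{>0}^3$ and $q=q(c)$, with real logarithms.
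Then $\fs(\scO_Y)=O(z^{-k}e^{-u(c)/z})$ for some $k$, as $z\to+0$.
\end{lemma}

\begin{proof}
Put $x=(q_1/z,q_2/z,q_3/z^3)$ and
$$
G(s)=\frac{\Gamma(s_1)^3\Gamma(s_2)^3\Gamma(s_3)^4}{\Gamma(D_1(s))\Gamma(D_2(s))}.
$$
We use (\ref{eq:I}), its homogeneity, and the identity $\Gamma(1+h)/\prod_{k=1}^d(h-k)=h\Gamma(h-d)$.
They give
$$
Z:=(2\pi z)^{5/2}(1,\fs(\scO_Y))=\sum_{d\in\bZ_{\ge0}^3}\Res_{s=-d}G(s)x^{-s}.
$$
We claim that, for positive $x$ and any $\sigma\in\bR_{>0}^3$,
\begin{equation}\label{eq:MB}
Z=\frac1{(2\pi\ii)^3}\int_{\Re s=\sigma}G(s)x^{-s}\,ds.
\end{equation}

Recall the one-variable formula
$$
\varphi_n(x):=\sum_{d\ge0}\Res_{s=-d}\Gamma(s)^nx^{-s}
=\frac1{2\pi\ii}\int_{\Re s=\sigma}\Gamma(s)^nx^{-s}\,ds,\qquad|\arg x|<\frac{n\pi}2.
$$
Recall also Hankel's formula $1/\Gamma(s)=(2\pi\ii)^{-1}\int_\gamma e^\lambda\lambda^{-s}d\lambda$.
We take for $\gamma$ the rays $\arg\lambda=\pm2\pi/3$, $|\lambda|\ge1$, joined by the unit arc through $1$.
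Consider
$$
\frac1{(2\pi\ii)^2}\int_{\gamma\times\gamma}e^{\lambda_1+\lambda_2}
\varphi_3(x_1\lambda_1\lambda_2)\,\varphi_3(x_2\lambda_1\lambda_2)\,\varphi_4(x_3\lambda_2)\,d\lambda_1d\lambda_2.
$$
On the contour, the sum of the absolute values of the terms of $\varphi_n(x)$ is $O(\exp(C|x|^{1/n}))$.
Since $|\lambda_1\lambda_2|^{1/3}=o(|\lambda_1|+|\lambda_2|)$, we may integrate the series term by term, and we obtain $Z$.
We may instead insert the three integrals.
Fubini's theorem applies because $4\pi/3<3\pi/2$, and we obtain the right-hand side of (\ref{eq:MB}).
This proves the claim.

Now write
$$
G(s)=\frac{\Gamma(s_1)\Gamma(s_2)}{\Gamma(D_1(s))}\cdot
\frac{\Gamma(s_1)\Gamma(s_2)\Gamma(s_3)}{\Gamma(D_2(s))}\cdot
\Gamma(s_1)\Gamma(s_2)\Gamma(s_3)^3.
$$
The first two factors are beta integrals, so they are bounded in absolute value by their values at $\Re s$.
For the remaining factors we have $|\Gamma(s)|\le\Gamma(\Re s+m)/|s|^m$ for every integer $m\ge0$.
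Take $\sigma=c/z$ in (\ref{eq:MB}).
Then $Z$, and each of its derivatives in $\log q$, is $O(z^{-k}G(c/z)x^{-c/z})$ for some $k$.
By Stirling's formula and (\ref{eq:crit}),
$$
\log\bigl(G(c/z)x^{-c/z}\bigr)=-u(c)/z+O(\log z).
$$

Finally, $\theta_i(\alpha,y)=((\theta_i-A_i)\alpha,y)$ for every solution $y$.
The $h_i$ generate the cohomology, and the $q_i$ have positive degree.
By induction on degree, every cohomology class is therefore obtained from $1$ by a polynomial in the $\theta_i-A_i$ with coefficients in $\bC[q,z]$.
So the estimate for the derivatives of $Z$ bounds every component of $\fs(\scO_Y)$.
\end{proof}

\begin{lemma}\label{lm:spec}
Every triple $a$ for which $q(a)$ is defined is a joint eigenvalue at $q(a)$.
For $c\in\bR_{>0}^3$, every joint eigenvalue $a\ne c$ at $q(c)$ satisfies $\Re u(a)<u(c)$.
\end{lemma}

\begin{proof}
Let $a$ be a joint eigenvalue at $q(c)$, and put $\rho=\max_i|a_i|/c_i$.
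The equation in (\ref{eq:crit}) for an index attaining the maximum gives $\rho^3\le\rho^2$ or $\rho^4\le\rho$.
Hence $\rho\le1$, which proves the second assertion.

In the variable $t=1/z$, a solution satisfies $dy/dt=(-U+\mu/t)y$.
Suppose that all eigenvalues of $U$ had real part less than $u(c)$.
Gronwall's inequality would then give $\|y\|\ge Ce^{-(u(c)-\epsilon)t}$ for every non-zero $y$ and large $t$, with $C,\epsilon>0$.
This contradicts Lemma \ref{lm:decay}.
So $c$ is a joint eigenvalue at $q(c)$.
The joint spectrum is an algebraic set and $\bR_{>0}^3$ is Zariski dense, so the first assertion follows.
\end{proof}

To see all the eigenvalues, put
\begin{equation}\label{eq:omega}
q=\Bigl(\frac{\omega_1^3}{\omega_2\omega_3},\ \frac{\omega_2^2}{\omega_3},\ \omega_3^3\Bigr),
\qquad\xi=\frac{\omega_1}{\omega_2},\quad\eta=\frac{\omega_2}{\omega_3}.
\end{equation}
The map $\omega\mapsto q$ is a covering of $(\bC^\times)^3$ of degree $18$.
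For $a_i=\omega_ib_i$, the equations (\ref{eq:crit}) read
$$
b_1^3=b_2^3=(b_2+\xi b_1)(b_3+\eta b_2+\xi\eta b_1),\qquad
b_3^4=b_3+\eta b_2+\xi\eta b_1.
$$
By the implicit function theorem, they have a holomorphic solution $b(\xi,\eta)$ near the origin with $b(0,0)=(1,1,1)$.
It is real for real $\xi,\eta$.
By Lemma \ref{lm:spec} it gives an eigenvalue $u_\omega$ of $U$.

From (\ref{eq:du}) we get $\omega_1\,\partial u_\omega/\partial\omega_1=3a_1$ and $\omega_2\,\partial u_\omega/\partial\omega_2=2a_2-a_1$.
Therefore
\begin{equation}\label{eq:levels}
u_\omega=3\omega_3+2\omega_2\bigl(1+O(\eta)\bigr)+3\omega_1\bigl(1+O(|\xi|+|\eta|)\bigr),
\end{equation}
where the second term does not depend on $\omega_1$.
Fix the absolute values so that $|\omega_1|\ll|\omega_2|\ll|\omega_3|\ll1$.
The $18$ values $u_\omega$ over any such $q$ are distinct.
So they are all the eigenvalues of $U$, and the quantum cohomology is semisimple.

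Suppose that $\omega$ is positive, and take real logarithms.
By Lemma \ref{lm:spec}, $u_\omega$ is the unique eigenvalue of largest real part.
Expand $\fs(\scO_Y)$ in the asymptotic basis for a phase near $0$.
By Lemma \ref{lm:decay}, only the solution attached to $u_\omega$ can occur.
Its coefficient is $\pm1$, by (\ref{eq:pair}) and $\chi(\scO_Y,\scO_Y)=1$.
Thus \emph{$\fs(\scO_Y)$ is a member of a Stokes basis}.

\begin{proof}[Proof of Theorem \ref{th:five} (1)]
Take $\phi=0$.
By (\ref{eq:levels}), the direction from $u_\omega$ to any other eigenvalue is arbitrarily close to one of
$$
\arg\omega_3\pm5\pi/6,\qquad\arg\omega_2+\pi,\qquad\arg\omega_1\pm5\pi/6.
$$
So $u_\omega+\bR_{>0}$ contains no eigenvalue as long as $\omega$ stays in the connected region
\begin{equation}\label{eq:region}
|\arg\omega_1|\le2\pi/3,\qquad|\arg\omega_2|\le5\pi/6,\qquad|\arg\omega_3|\le2\pi/3.
\end{equation}
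Throughout this region the solution attached to $u_\omega$ is $\pm\fs(\scO_Y)$, provided that $\log q$ is computed from (\ref{eq:omega}) with the principal values of $\log\omega_i$.
If we add $2\pi\ii(k_1,k_2,k_3)$ to $\log q$, then by (\ref{eq:galois}) it becomes $\pm\fs(\scO_Y(\sum k_ih_i))$.

Fix $\Im\log q_3=0$ and $\Im\log q_2=\pi$.
Then $\arg\omega_3\in\{0,\pm2\pi/3\}$ and $\arg\omega_2=(\arg\omega_3\pm\pi)/2$.
All six pairs $(\omega_2,\omega_3)$ satisfy (\ref{eq:region}).
When the eigenvalues are ordered by imaginary part, they form three consecutive groups according to $\omega_3$.
Each group consists of two consecutive triples according to $\omega_2$.
Varying $\Im\log q_1$ causes mutations only inside the triples.

For any one triple, we can choose $\Im\log q_1$ so that its values of $\arg\omega_1$ are $0$ and $\pm2\pi/3$.
The triple then consists, up to sign, of three line bundles with consecutive values of $k_1$.
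Performing these mutations separately in each triple, we obtain a Stokes basis of line bundles $\scO_Y(\sum k_ih_i)$.
In this basis $k_3$ takes three consecutive values.
For each of them $k_2$ takes two consecutive values, and for each pair $(k_2,k_3)$ the index $k_1$ takes three consecutive values.

The span of each triple is stable under $\scO(h_1)$, and the span of each group is stable under $\scO(h_1)$ and $\scO(h_2)$.
The Gram matrix is unitriangular and $\chi(\scO_Y(h_i))\ne0$ for all $i$.
This forces the order to be lexicographically increasing in $(k_3,k_2,k_1)$.
By the projective bundle formula \cite{Or}, applied to (\ref{eq:tower}), these line bundles form a full exceptional collection.
\end{proof}

\section{Derived category of coherent sheaves}\label{sc:der}

Put $M=\bP(W)\times\bP(R)$.
The class of $mw$ modulo $w$ defines a section of the rank two bundle $T_{\bP(W)}\boxtimes\scO(1)$ on $M$.
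Let $X$ be its zero locus.
Since $R$ has no common zero on $F$, the map $R\otimes\scO\to T_{\bP(W)}$ is surjective.
Hence $X=\bP(\scK)$, where $\scK$ is its kernel, and $X$ is a smooth threefold.
By the equations of $Y$, the projection $\pi:Y\to M$ is the blow-up along $X$.
Write $h$ and $H$ for the two hyperplane classes on $M$ and for their restrictions to $X$.

Let $V=\bC\,\mathrm{id}\oplus R\subset\End W$.
By the Euler sequence, $\scK$ is also the kernel of $V\otimes\scO\to W\otimes\scO(1)$.
So there is an exact sequence
\begin{equation}\label{eq:K}
0\to\scO_{\bP^2}(-1)^{\oplus3}\to\scO_{\bP^2}^{\oplus5}\to\scK^\vee\to0,
\end{equation}
and
$$
X\cong\{(w,v)\in\bP(W)\times\bP(V)\mid vw=0\}.
$$
This is a complete intersection of three divisors of class $h+H$ in $\bP^2\times\bP^4$, so $K_X=-2H$.
It maps onto the cubic threefold $\{\det v=0\}\subset\bP(V)$.

By Bertini's theorem, $\bP(V)$ meets the variety of matrices of rank one transversally in six points.
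Choose one of them, $v$, and put $C=\bP(\ker v)\times\{v\}\subset X$.
Then $h\cdot C=1$ and $H\cdot C=0$.
Transversality identifies $T_v\bP(V)$ with $\Hom(\ker v,\coker v)$.
Therefore
$$
N_{C/X}=\ker\bigl(\Hom(\ker v,\coker v)\otimes\scO_C\to\coker v\otimes\scO_C(1)\bigr)
\cong\scO_C(-1)^{\oplus2},
$$
and $\scO_C(-1)$ is a spherical object.
By Seidel-Thomas \cite{ST}, there is an autoequivalence $T$ of $D^b\coh X$, the inverse spherical twist, with exact triangles
$$
T(\scE)\to\scE\to\RHom(\scE,\scO_C(-1))^\vee\otimes\scO_C(-1).
$$

Let $(\scE_1,\scE_2,\scE_3)$ be the pull-back to $X$ of Beilinson's strong collection $(\scO(-1),\Omega(1),\scO)$ on $\bP^2$ \cite{Be}, and put $\scE_{i+3}=\scE_i(H)$.
Fix $m\gg0$ and define
$$
\scF_i=T(\scE_i)\otimes\scO_X(3mh+mH),\qquad i=1,\ldots,6.
$$

\begin{lemma}\label{lm:strong}
$(\scF_1,\ldots,\scF_6)$ is a full strong exceptional collection of sheaves on $X$.
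\end{lemma}

\begin{proof}
The collection $(\scE_i)$ is full and exceptional by \cite{Or}.
Let $A$ and $A'$ be any two members of Beilinson's collection.
Then $\Ext^k_X(A,A'(H))=\Ext^k_{\bP^2}(A,A'\otimes\scK^\vee)$.
We have $\Ext^{>0}(A,A')=0$.
Also $\Ext^2(A,A'(-1))=\Hom(A'(2),A)^\vee=0$, because $A$ and $A'$ are stable with slopes in $[-1,0]$.
By (\ref{eq:K}), the collection $(\scE_i)$ is strong, and hence so is $(\scF_i)$.

For $i=3,6$ the restriction $\scE_i|_C$ is trivial, so $T(\scE_i)=\scE_i$.
For the other $i$ it is $\scO_C(-1)$ or $\scO_C\oplus\scO_C(-1)$.
Then $\RHom(\scE_i,\scO_C(-1))$ is spanned by one surjection, and $T(\scE_i)$ is its kernel.
\end{proof}

Let $j:E\to Y$ be the exceptional divisor of $\pi$, and let $\varpi:E\to X$ be its projection.
By the blow-up formula \cite{Or}, the sheaves
\begin{equation}\label{eq:coll}
\pi^*\scO_M(ah+bH)\quad(0\le a\le2,\ 0\le b\le3),\qquad
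j_*\varpi^*\scF_1,\ \ldots,\ j_*\varpi^*\scF_6
\end{equation}
form a full exceptional collection on $Y$, with the line bundles ordered lexicographically.
The functors $\pi^*$ and $j_*\varpi^*$ are fully faithful, and
\begin{equation}\label{eq:cross}
\Ext^k_Y(\pi^*\scO_M(ah+bH),j_*\varpi^*\scF_i)=H^k(X,\scF_i(-ah-bH)).
\end{equation}
By Lemma \ref{lm:strong} and Serre vanishing, (\ref{eq:coll}) is strong.

\begin{proof}[Proof of Theorem \ref{th:five} (2)]
Write $P(a)=\chi(\scO_{\bP^2}(a))$ and $Q(b)=\chi(\scO_{\bP^4}(b))$.
The Koszul complex of $X\subset\bP^2\times\bP^4$ gives
$$
\chi(\scO_X(ah+bH))\equiv P(a)Q(b)-P(a-3)Q(b-3)\pmod3.
$$
Since $P(a)=(a+1)(a+2)/2$, this vanishes unless $3$ divides $a$.

The classes of $\scO_X(ah+bH)$ with $a=0,1,2$ and $b=0,1$ form a basis of $K(X)$.
Let $K_a\subset K(X)/3$ be spanned by the two classes with a given $a$.
The congruence above shows that
$$
K(X)/3=K_0\oplus K_1\oplus K_2
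$$
is orthogonal in both directions.
Hence $\chi$ is non-degenerate on each summand.
It also follows that $\scO_X(a'h+bH)\in K_a$ for all $b$ and all $a'\equiv a\pmod3$.
In particular, tensoring with $\scO_X(3mh+mH)$ preserves each $K_a$.
Since $[\Omega(1)]=3[\scO]-[\scO(1)]$, we have
$$
\scE_1,\scE_4\in K_2,\qquad\scE_2,\scE_5\in K_1,\qquad\scE_3,\scE_6\in K_0.
$$

Let $\kappa=\kappa_0+\kappa_1+\kappa_2$ be the class of $\scO_C(-1)$.
From $\chi(\scO_X(ah+bH),\scO_C(-1))=-a$ we obtain
$$
\kappa_0=0,\qquad\kappa_1\ne0,\qquad\kappa_2\ne0.
$$
The class of $T(\scE_i)$ is $[\scE_i]$ for $i=3,6$, and $[\scE_i]-\kappa$ otherwise.
So $\scF_3$ and $\scF_6$ are non-zero elements of $K_0$, and the other four $\scF_i$ are non-zero elements of $K_1\oplus K_2$.
At least one of $[\scE_1]$ and $[\scE_4]$ differs from $\kappa_2$.
For that index, $\scF_i$ has non-zero components in both $K_1$ and $K_2$.

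We can now read off the graph of (\ref{eq:coll}) modulo $3$.
Let $G_a$ be the set of the four line bundles with a given $a$.
Each $G_a$ is connected, because $\chi(\scO_{\bP^3}(1))=4$.
There are no edges between different sets $G_a$, because $P(1)=3$ and $P(2)=6$.
The restrictions to $X$ of the members of $G_a$ span $K_a$.
By (\ref{eq:cross}), the vertex $j_*\varpi^*\scF_i$ is therefore joined to $G_a$ exactly when $\scF_i$ has a non-zero component in $K_a$.

Thus one $3$-block consists of $G_0$ and the vertices given by $\scF_3$ and $\scF_6$.
The remaining twelve vertices form the other.
The hypotheses of Theorem \ref{th:blocks} on $Y$ were verified in Section \ref{sc:int}.
Since $6\ne12$, the Euler matrix of (\ref{eq:coll}) is not a Stokes matrix of $Y$.
\end{proof}

\begin{remark}
If $T$ is replaced by the product of the twists in all six curves, then $\kappa$ is replaced by $6\kappa\equiv0$, and one gets three blocks of size $6$.
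The obstruction appears because one of six numerically equivalent curves has been singled out.
\end{remark}

\section{Submatrices of Stokes matrices}\label{sc:sub}

Let $\mathcal C_k$ be the set of principal submatrices of Stokes matrices of $\Sigma^k$, and put $\mathcal C=\bigcup_{k\ge1}\mathcal C_k$.
The Stokes matrix of $\Sigma$ computed in \cite{Ue} is
$$
\begin{pmatrix}I&\mathbf 1&\mathbf 1\\0&I&\mathbf 1\\0&0&I\end{pmatrix},
$$
where $I$ is the identity matrix of size $3$ and all entries of $\mathbf 1$ equal $1$.
In particular, $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\in\mathcal C_1$.

\begin{lemma}\label{lm:closure}
The set $\mathcal C_k$ is closed under mutations.
If $S\in\mathcal C_k$ and $S'\in\mathcal C_l$, then $S\otimes S'\in\mathcal C_{k+l}$.
If $S$ and $S'$ also have the same size, their entrywise product lies in $\mathcal C_{k+l}$.
\end{lemma}

\begin{proof}
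Any chosen vectors of a Stokes basis can be made consecutive by mutations that alter only the other vectors.
This proves the first assertion.

The operator $U$ of $\Sigma$ has distinct eigenvalues at a general point of $H^2$ \cite{BM,HKLS}.
Adding a real multiple of $c_1$ to the point rescales these eigenvalues.
By the K\"unneth formula, the restriction to $H^2$ of the system (\ref{eq:qde}) for a product is the tensor product of the systems for the factors.
Make the eigenvalues of the second factor sufficiently small.
Then the lexicographically ordered tensor product of two asymptotic bases is an asymptotic basis.

A mutation of the second basis induces a sequence of mutations of the tensor product.
The same holds for the first basis, because the two lexicographic orders are related by interchanges of orthogonal neighbors.
This proves the second assertion.
The entrywise product is the principal submatrix of $S\otimes S'$ on the indices $(i,i)$.
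\end{proof}

\begin{lemma}\label{lm:all}
Every unitriangular integer matrix lies in $\mathcal C$.
\end{lemma}

\begin{proof}
The zeta matrix of a finite poset has entry $1$ at $(x,y)$ if $x\le y$, and $0$ otherwise.
Different linear extensions of the order give mutation-equivalent matrices.
The tensor powers of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ are the zeta matrices of Boolean lattices, and every finite poset is an induced subposet of such a lattice.
So $\mathcal C$ contains all zeta matrices.

Passing to the dual basis is a sequence of mutations.
It replaces a Gram matrix by its inverse transpose, with the order of the indices reversed.
Apply this to the opposite poset.
We find that $\mathcal C$ contains the matrix of the M\"obius function of every finite poset.

It remains to find a poset containing a chain $1<\cdots<n$ whose M\"obius function takes prescribed values on the pairs $i<j$.
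By Hall's theorem, such a value is the reduced Euler characteristic of the order complex of the open interval $(i,j)$.
Start with the chain, and treat the pairs in order of increasing $j-i$.
At each step insert a new poset $Q$ between $i$ and $j$, with no further relations except those forced by transitivity.
This adds $Q$ to $(i,j)$ as a disjoint piece and leaves the intervals treated earlier unchanged.
The value at $(i,j)$ changes by the Euler characteristic of $Q$.
Taking for $Q$ the face poset of a suitable graph, we can make this change any integer.
\end{proof}

The exponent provided by Lemma \ref{lm:all} depends on the entries of the matrix.
The last step removes this dependence.

\begin{proof}[Proof of Theorem \ref{th:sub}]
We may assume that $n\ge2$.
Fix $i<j$.
Consider a lattice with basis
$$
(v_1,\ldots,v_j,v_j',v_{j+1},\ldots,v_n)
$$
whose Gram matrix is unitriangular, with $[v_i,v_j)=0$, $[v_j,v_j')=2$, and all other entries above the diagonal equal to $1$.
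By Lemma \ref{lm:all}, this matrix lies in $\mathcal C_{k_{ij}}$ for some $k_{ij}$.

Put $w_r=v_j+r(v_j'-v_j)$.
Then $[w_r,w_{r+1})=2$, and (\ref{eq:mut}) sends $(w_r,w_{r+1})$ to $(w_{r+1},-w_{r+2})$.
So for every $r\in\bZ$, the Gram matrix of
$$
(v_1,\ldots,v_{j-1},w_r,v_{j+1},\ldots,v_n)
$$
lies in the same set $\mathcal C_{k_{ij}}$.
Its $(i,j)$-entry is $r$, and all its other entries on or above the diagonal are $1$.

Every unitriangular integer matrix of size $n$ is an entrywise product of such matrices, one for each pair $i<j$.
By Lemma \ref{lm:closure}, it lies in $\mathcal C_k$ with $k=\sum_{i<j}k_{ij}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} A. Bayer and Yu. Manin, (Semi)simple exercises in quantum cohomology, in \emph{The Fano Conference}, Turin, 2004.

\bibitem{Be} A. Beilinson, Coherent sheaves on $\bP^n$ and problems of linear algebra, \emph{Funct. Anal. Appl.} 12 (1978).

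\bibitem{CHS} W. Chang, F. Haiden and S. Schroll, Braid group actions on branched coverings and full exceptional sequences, \emph{Adv. Math.} (2025).

\bibitem{CDG} G. Cotti, B. Dubrovin and D. Guzzetti, \emph{Helix Structures in Quantum Cohomology of Fano Varieties}, Lecture Notes in Math., Springer, 2024.

\bibitem{Du98} B. Dubrovin, Geometry and analytic theory of Frobenius manifolds, in \emph{Proc. ICM Berlin 1998}, Vol. II.

\bibitem{Du99} B. Dubrovin, Painlev\'e transcendents in two-dimensional topological field theory, in \emph{The Painlev\'e Property}, Springer, 1999.

\bibitem{El} R. Eliseev, Nontransitivity of braid group actions on exceptional bases in $K_0(\bP^n)$ for $n=4,6$, arXiv:2609.31413.

\bibitem{FZ} B. Fang and P. Zhou, Gamma II for toric varieties from integrals on T-dual branes and homological mirror symmetry, preprint, 2019.

\bibitem{GGI} S. Galkin, V. Golyshev and H. Iritani, Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures, \emph{Duke Math. J.} 165 (2016).

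\bibitem{GI} S. Galkin and H. Iritani, Gamma conjecture via mirror symmetry, \emph{Adv. Stud. Pure Math.} 83 (2019).

\bibitem{Gi} A. Givental, A mirror theorem for toric complete intersections, \emph{Progr. Math.} 160 (1998).

\bibitem{Gu} D. Guzzetti, Stokes matrices and monodromy of the quantum cohomology of projective spaces, \emph{Comm. Math. Phys.} 207 (1999).

\bibitem{HKLS} J. Hu, H.-Z. Ke, C. Li and Z. Su, Gamma conjecture II via global Gamma-I, arXiv:2606.07418.

\bibitem{HK} X. Hu and H.-Z. Ke, Gamma conjecture II for quadrics, \emph{Adv. Math.} (2023).

\bibitem{Ir07} H. Iritani, Convergence of quantum cohomology by quantum Lefschetz, \emph{J. Reine Angew. Math.} 610 (2007).

\bibitem{Ir09} H. Iritani, An integral structure in quantum cohomology and mirror symmetry for toric orbifolds, \emph{Adv. Math.} 222 (2009).

\bibitem{KO} S. Kuleshov and D. Orlov, Exceptional sheaves on del Pezzo surfaces, \emph{Russian Acad. Sci. Izv. Math.} 44 (1995).

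\bibitem{No} A. Nordskova, Disconnected $\mathrm{Stab}(X)$ and infinitely many braid group orbits, arXiv:2607.25391.

\bibitem{Or} D. Orlov, Projective bundles, monoidal transformations, and derived categories of coherent sheaves, \emph{Russian Acad. Sci. Izv. Math.} 41 (1993).

\bibitem{OY} G. Ouchi and T. Yoshida, Disconnectedness of stability manifolds and their geometric loci, and separation of braid orbits of semiorthogonal decompositions, arXiv:2610.41344.

\bibitem{Po} A. Polishchuk, $K$-theoretic exceptional collections at roots of unity, \emph{J. K-Theory} 7 (2011).

\bibitem{ST} P. Seidel and R. Thomas, Braid group actions on derived categories of coherent sheaves, \emph{Duke Math. J.} 108 (2001).

\bibitem{Ue} K. Ueda, Stokes matrix for the quantum cohomology of cubic surfaces, arXiv:math/0505350.

\end{thebibliography}

\end{document}
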